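\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\num}{/_{\!\sim\mathrm{num}}}
\newcommand{\pow}{k[\![t]\!]}
\newcommand{\lau}{k(\!(t)\!)}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
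\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Noncommutative rigidity via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's noncommutative rigidity theorem, which describes the effect of a field extension on the numerical Grothendieck group and on the mod-$n$ algebraic $K$-theory of a dg category. Both parts are deduced from one specialization formula. The part on $K$-theory comes down to the residue theorem for a single rational function on a curve. The proof uses no homotopy invariance, d\'evissage, generalized Jacobians or Galois descent. As a byproduct, the $\bbA^1$-homotopy invariance on which the original proof relied is recovered in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Two classical invariants of an algebraic $k$-variety do not change under suitable field extensions $l/k$. The first, for smooth proper varieties, is the space of rational algebraic cycles modulo numerical equivalence; see \cite[Prop.~5.5]{Kahn}. Here $l/k$ must be \emph{primary}, meaning that every element of $l$ which is separably algebraic over $k$ lies in $k$. The second is $G$-theory with $\bbZ/n$-coefficients, for $k$ and $l$ algebraically closed and $n$ invertible in $k$. This is Suslin's rigidity theorem \cite{Suslin}.

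Tabuada \cite{Rigidity} extended both results from varieties to dg categories. The purpose of this note is to give a simpler proof of his theorem.

\subsection*{Statement of results}
The invariants appearing below are recalled in \S\ref{sec:prelim}.

\begin{theorem}[{Tabuada \cite[Thm.~1.3]{Rigidity}}]\label{thm:main}
Let $\cA$ be a dg category over a field $k$, and let $l/k$ be a field extension.
\begin{itemize}
\item[(i)] Suppose that $\cA$ is smooth and proper and that $l/k$ is primary. Then
$$-\otimes_k l\colon K_0(\cA)_\bbQ\num \too K_0(\cA\otimes_k l)_\bbQ\num$$
is well defined and bijective. If $k$ is algebraically closed, this is also true with integral coefficients.
\item[(ii)] Suppose that $k$ and $l$ are separably closed and that $n\geq 2$ is invertible in $k$. Then
$$-\otimes_k l\colon K_\ast(\cA;\bbZ/n)\too K_\ast(\cA\otimes_k l;\bbZ/n)$$
is bijective. So are the corresponding maps for $K_\ast(-)^\wedge_n$, $K^{\mathrm{et}}_\ast(-;\bbZ/n)$, $K_\ast(-)/n$ and ${}_nK_\ast(-)$.
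\end{itemize}
\end{theorem}

A class over $l$ spreads out to a family of classes parametrized by a $k$-variety. Lemma \ref{lem:sp} reduces both items to showing that such a family takes the same value at all geometric points. In item (i), this holds because the Euler characteristic of a perfect complex is locally constant.

In item (ii), we must compare the values of a class $\alpha$ at two points $p,q$ of a curve. We choose a function $f$ on the complete curve with $\mathrm{div}(f)\equiv p-q$ modulo $n^2$, and sum the residues of $\{f\}\cdot\alpha$. The points $p$ and $q$ contribute $\alpha(p)-\alpha(q)$. At any other point the Laurent expansion of $f$ is an $n^2$-th power, so the residue vanishes, whatever the singularity of $\alpha$ may be.

\begin{remark}[The original proof]
In \cite{Rigidity}, item (i) is assembled from separate arguments for Galois extensions, purely inseparable extensions, algebraically closed fields and separably closed fields. Here the single identity \eqref{eq:key} replaces all of them.

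The proof of item (ii) in \cite{Rigidity} follows the usual pattern of rigidity arguments, axiomatized for instance in \cite{Jannsen}. It uses transfers along finite maps to $\bbA^1$, Rosenlicht's generalized Jacobian, and the $\bbA^1$-homotopy invariance of mod-$n$ $K$-theory of dg categories. This last input is the main theorem of a separate article \cite{Homotopy}, which extends the Bass--Quillen fundamental theorem and Stienstra's Witt vector actions to dg categories. We use none of these. Our inputs are the formal properties of $K$-theory listed in \S\ref{sub:K}, Hensel's lemma, and the divisibility of the ordinary Jacobian.
\end{remark}

\begin{remark}[Related work]
The strategy of spreading out, comparing two points of a curve, and using the divisibility of a Jacobian is due to Suslin \cite{Suslin}. The constancy of the Euler pairing in families is already used in \cite{Rigidity} when $k$ is algebraically closed. The derivation of the residue theorem from localization goes back to Gillet \cite{Gillet}; for formulations with perfect complexes see \cite{Braunling,BGW,MY}. The principle that reciprocity forces homotopy invariance for torsion prime to the characteristic appears, for presheaves with transfers, in \cite[Thm.~3.5]{BCKS}.

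Residues, specialization and reciprocity are also the classical tools for proving rigidity in the $K$-theory of fields; see \cite{Suslin} and \cite[\S V.6 and \S VI.1]{Kbook}. There they rest on d\'evissage. For a general dg category d\'evissage is obstructed by Nil-groups, whose control is the hard part of \cite{Homotopy}. The point of the present proof is that these groups need not be controlled: after completion, the unwanted terms vanish before the boundary map is applied.
\end{remark}

\section{Applications}

\subsection*{Homotopy invariance}
The residue computation in Lemma \ref{lem:res} below also gives, over a field, the result that served as the main input of \cite{Rigidity}. We do not use it elsewhere.

\begin{theorem}[{Tabuada \cite[Thm.~1.2(i)]{Homotopy}}]
Let $\cA$ be a dg category over a field $k$ in which $n$ is invertible. Then $K_\ast(\cA;\bbZ/n)\to K_\ast(\cA\otimes_k k[z];\bbZ/n)$ is bijective.
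\end{theorem}

\begin{proof}
Let $\alpha\in K_j(\cA\otimes_k k[z];\bbZ/n)$ and $f=z/(z-1)$. Apply Lemma \ref{lem:res} to $\{f\}\cdot\alpha$ on $\bbP^1\setminus\{0,1,\infty\}$. In the coordinate $t=1/z$ we have $f=(1-t)^{-1}$, which is an $n^2$-th power in $\pow$ by Hensel's lemma. So the residue at $\infty$ vanishes, and $\alpha(0)=\alpha(1)$.

Now replace $\cA$ by $\cA\otimes_k k[y]$ and precompose with the substitution $y\mapsto yz$. We find that $y\mapsto 0$ induces the identity of $K_j(\cA\otimes_k k[y];\bbZ/n)$. Hence evaluation at $0$ is a two-sided inverse of the map in the statement.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field, $\otimes$ means $\otimes_k$, and $k$-algebras are commutative.

\subsection{Dg categories}
We follow the conventions of \cite{Keller}. For a small dg category $\cA$ and a $k$-algebra $R$, we put $\cA_R:=\cA\otimes R$. The category $\cD_c(\cA)$ is the thick subcategory of the derived category generated by the representable modules. One calls $\cA$ \emph{proper} if each complex $\cA(a,b)$ has finite-dimensional total cohomology, and \emph{smooth} if its diagonal bimodule is compact. Both properties are preserved by field extensions.

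A sequence $\cB'\to\cB\to\cB''$ is \emph{exact} if it identifies $\cD_c(\cB')$ with a thick subcategory of $\cD_c(\cB)$, and $\cD_c(\cB'')$ with the idempotent completion of the quotient. For a noetherian $k$-scheme $X$ and a closed subset $S$, let $\perf(X)$ be the dg category of perfect complexes and $\perf_S(X)$ the full dg subcategory of those supported on $S$. By \cite[\S5]{TT}, the following sequence is exact:
\begin{equation}\label{eq:TT}
\perf_S(X)\too\perf(X)\too\perf(X\setminus S)\,.
\end{equation}

\subsection{Numerical Grothendieck group}\label{sub:num}
Let $\cA$ be proper, $B$ a $k$-algebra, and $M,N\in\cD_c(\cA_B)$. Then $\mathbf{R}\!\Hom(M,N)$ is a perfect complex of $B$-modules, and for every homomorphism of $k$-algebras $B\to B'$ the natural map
\begin{equation}\label{eq:bc}
\mathbf{R}\!\Hom(M,N)\otimes^{\mathbf L}_B B'\too \mathbf{R}\!\Hom(M\otimes^{\mathbf L}_B B',N\otimes^{\mathbf L}_B B')
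\end{equation}
is a quasi-isomorphism. Indeed, both claims are clear for representable modules, where the complex is $\cA(a,b)\otimes B$, and both pass to shifts, cones and direct summands.

The \emph{Euler pairing} $\chi$ on $K_0(\cA)=K_0(\cD_c(\cA))$ sends $([M],[N])$ to the Euler characteristic of $\mathbf{R}\!\Hom(M,N)$. By \eqref{eq:bc}, field extensions preserve $\chi$. If $\cA$ is also smooth, the left and right kernels of $\chi$ coincide \cite[Prop.~4.24]{book}, and one defines $K_0(\cA)\num:=K_0(\cA)/\Ker(\chi)$. Tensoring this group with $\bbQ$ gives $K_0(\cA)_\bbQ\num$.

\subsection{Mod-$n$ algebraic $K$-theory}\label{sub:K}
Let $K$ denote nonconnective algebraic $K$-theory and $\bbS/n$ the Moore spectrum. As in \cite{Rigidity}, we set $K(\cA;\bbZ/n):=K(\cA)\wedge\bbS/n$ and
$$K(\cA)^\wedge_n:=\mathrm{holim}_\nu\, K(\cA;\bbZ/n^\nu)\,,\qquad K^{\mathrm{et}}(\cA;\bbZ/n):=L_{K(1)}K(\cA;\bbZ/n)\,.$$
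Writing ${}_n(-)$ for $n$-torsion, we have the natural exact sequence
\begin{equation}\label{eq:uct}
0\too K_j(\cA)/n\too K_j(\cA;\bbZ/n)\too {}_nK_{j-1}(\cA)\too 0\,.
\end{equation}
In particular, its three terms are killed by $n^2$.

\begin{notation}
Once $\cA$ and $n$ are fixed, we write $E_j(\cB):=K_j(\cA\otimes\cB;\bbZ/n)$ for a dg category or $k$-algebra $\cB$, and $E_j(X):=E_j(\perf(X))$ for a $k$-scheme $X$.
\end{notation}

We use the following standard properties, the first three of which hold with or without coefficients. For (K1)--(K3) see \cite{Schlichting}, \cite[\S5]{Keller} and \cite[Chapters 2 and 8]{book}.
\begin{itemize}
\item[(K1)] \emph{Continuity.} The functors $K_j$ invert Morita equivalences and commute with filtered colimits.
\item[(K2)] \emph{Additivity.} A $\cB$-$\cC$-bimodule with values in $\cD_c(\cC)$ induces a map $K(\cA\otimes\cB)\to K(\cA\otimes\cC)$. Its homotopy class depends only on the quasi-isomorphism class of the bimodule, and is additive in short exact sequences of bimodules. Derived tensor product of bimodules corresponds to composition.
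\item[(K3)] \emph{Localization.} The functor $K$ sends exact sequences to cofiber sequences of spectra. So does $K(\cA\otimes-)$, because $\cA\otimes-$ preserves exact sequences \cite[Prop.~1.6.3]{Drinfeld}.
\item[(K4)] \emph{Products.} The functor $K$ is lax symmetric monoidal \cite{BGT}, which gives natural maps of spectra $K(\cB)\wedge K(\cC)\to K(\cB\otimes\cC)$.
\end{itemize}
If $\cB$ is linear over a $k$-algebra $R$, then (K4) and the action $\cB\otimes R\to\cB$ give bilinear products
\begin{equation}\label{eq:product}
K_i(\cB)\times E_j(R)\too E_{i+j}(\cB)\,,
\end{equation}
natural in the pair $(R,\cB)$. Multiplication by a fixed element of $E_j(R)$ comes from a map of spectra natural in $\cB$. It therefore commutes with the boundary maps of $R$-linear exact sequences. Only one factor in \eqref{eq:product} has finite coefficients, so no multiplication on $\bbS/n$ is needed. We write $\{u\}\in K_1(R)$ for the class of a unit $u\in R^\times$.

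\section{Proof of Theorem \ref{thm:main}}

Let $\Omega$ be an algebraic closure of $l$, and let $H$ be one of the following functors of a $k$-algebra $R$:
$$K_0(\cA_R)\,,\qquad K_j(\cA_R;\bbZ/n)\,,\qquad K_j(\cA_R)/n\,,\qquad {}_nK_j(\cA_R)\,.$$
The image of $\alpha\in H(R)$ under a $k$-algebra homomorphism $x\colon R\to R'$ is denoted by $\alpha(x)$, or by $\alpha_{R'}$ when $x$ is an inclusion. By (K1), every element of $H(l)$ has the form $\alpha_l$, with $\alpha\in H(R)$ and $R\subset l$ a finitely generated $k$-subalgebra.

If $l/k$ is primary, as it is in both items, then $\Spec(l\otimes\Omega)$ is irreducible \cite[4.3.2]{EGA}. Since $R\otimes\Omega$ is a subring of $l\otimes\Omega$, it follows that
\begin{equation}\label{eq:irr}
\Spec(R\otimes\Omega)\ \text{is irreducible.}
\end{equation}

\begin{lemma}[Specialization]\label{lem:sp}
Let $l/k$ be any field extension, $R\subset l$ a finitely generated $k$-subalgebra, $\fm\subset R$ a maximal ideal, and $d:=\dim_k R/\fm$. There exist a homomorphism $s\colon H(R)\to H(k)$ and $k$-algebra homomorphisms $x_1,\dots,x_d\colon R\to\Omega$ such that, for all $\beta\in H(k)$ and $\alpha\in H(R)$,
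$$s(\beta_R)=d\,\beta\qquad\text{and}\qquad s(\alpha)_\Omega=\alpha(x_1)+\dots+\alpha(x_d)\,.$$
\end{lemma}

\begin{proof}
By the Nullstellensatz, $d$ is finite. Let $s$ be induced by the $R$-$k$-bimodule $R/\fm$. As a $k$-$k$-bimodule this is $k^{\oplus d}$, which gives the first formula. The map $\alpha\mapsto s(\alpha)_\Omega$ is induced by the $(R\otimes\Omega)$-module $(R/\fm)\otimes\Omega$. Since $\Omega$ is algebraically closed, a composition series of this module has $d$ factors, each of dimension one over $\Omega$. The algebra $R$ acts on them through homomorphisms $x_1,\dots,x_d$, and (K2) gives the second formula.
\end{proof}

\subsection*{Proof of item (i)}
Take $H(R)=K_0(\cA_R)$, and let $R$, $d$ and $s$ be as in Lemma \ref{lem:sp}.

Given $P\in\cD_c(\cA_\Omega)$ and $Q\in\cD_c(\cA_R)$, extend both to $R\otimes\Omega$ and form their $\mathbf{R}\!\Hom$. By \S\ref{sub:num}, this is a perfect complex on $\Spec(R\otimes\Omega)$, and its derived fiber at the point defined by $x\colon R\to\Omega$ is $\mathbf{R}\!\Hom(P,Q\otimes^{\mathbf L}_{R,x}\Omega)$. The Euler characteristic of the fibers of a perfect complex is locally constant, hence constant by \eqref{eq:irr}.

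Thus, for $\gamma\in K_0(\cA_l)$ and $\alpha\in K_0(\cA_R)$, the integer $\chi(\gamma_\Omega,\alpha(x))$ does not depend on $x$. Taking for $x$ the inclusion $R\subset\Omega$ shows that it equals $\chi(\gamma,\alpha_l)$. Lemma \ref{lem:sp} now gives
\begin{equation}\label{eq:key}
\chi(\gamma,s(\alpha)_l)=\sum_{i=1}^d\chi(\gamma_\Omega,\alpha(x_i))=d\,\chi(\gamma,\alpha_l)\,.
\end{equation}

If $\beta\in K_0(\cA)$ lies in $\Ker(\chi)$, then \eqref{eq:key} gives $d\,\chi(\beta_l,\alpha_l)=\chi(\beta,s(\alpha))=0$. Every class over $l$ is some $\alpha_l$, so $\beta_l\in\Ker(\chi)$. Hence the map
$$-\otimes_k l\colon K_0(\cA)\num\too K_0(\cA_l)\num$$
is well defined. It is injective because it preserves $\chi$. Finally, \eqref{eq:key} says that $d\,\alpha_l$ is numerically equivalent to $s(\alpha)_l$. So the cokernel is torsion, and the map becomes bijective after tensoring with $\bbQ$. If $k$ is algebraically closed, then $d=1$ and the cokernel is zero. \qed

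\subsection*{Proof of item (ii)}
We first define residues, over an arbitrary field $k$. As a special case of \eqref{eq:TT}, we have the $\pow$-linear exact sequence
\begin{equation}\label{eq:local}
\cT\too\perf(\pow)\too\perf(\lau)\,,
\end{equation}
where $\cT$ consists of the perfect complexes with torsion cohomology. This cohomology is finite-dimensional over $k$, so restriction of scalars defines $\Gamma\colon\cT\to\perf(k)$. Using (K3), we set
$$\Res\colon E_{j+1}(\lau)\stackrel{\partial}{\too}E_j(\cT)\stackrel{\Gamma}{\too}E_j(k)\,.$$
In ordinary $K$-theory, \eqref{eq:local} gives the exact sequence
$$\pow^\times\too\lau^\times\stackrel{\partial}{\too}K_0(\cT)=\bbZ\cdot[k]\too 0\,.$$
We may therefore fix the sign of $\partial$ so that $\partial\{u\}=v(u)[k]$, where $v$ is the valuation.

\begin{lemma}[Residues]\label{lem:res}
\leavevmode
\begin{itemize}
\item[(a)] For $u\in\lau^\times$ and $\beta\in E_j(\pow)$, we have $\Res(\{u\}\cdot\beta)=v(u)\,\beta(0)$, where $\beta(0)$ is the image of $\beta$ under $t\mapsto0$.
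\item[(b)] Let $X$ be a smooth projective $k$-curve, $S$ a finite set of rational points, and $\gamma\in E_{j+1}(X\setminus S)$. For $x\in S$, identify the completed local ring at $x$ with $\pow$, and let $\gamma_x\in E_{j+1}(\lau)$ be the pull-back of $\gamma$. Then $\sum_{x\in S}\Res(\gamma_x)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiplication by $\beta$ commutes with $\partial$, so $\partial(\{u\}\cdot\beta)=v(u)\,[k]\cdot\beta$. The class $[k]\cdot\beta$ is the image of $\beta$ under the functor $k\otimes^{\mathbf L}_{\pow}-\colon\perf(\pow)\to\cT$. The composite of this functor with $\Gamma$ is base-change along $t\mapsto 0$.

(b) Let $c_x$ denote pull-back along the map $\Spec(\pow)\to X$ at $x$. It maps the sequence \eqref{eq:TT} to the sequence \eqref{eq:local}, so $\partial(\gamma_x)=c_x(\partial\gamma)$, where $\partial\gamma\in E_j(\perf_S(X))$. For $M\in\perf_S(X)$, the natural map
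$$\mathbf{R}\Gamma(X,M)\too\bigoplus_{x\in S}\Gamma(c_xM)$$
is a quasi-isomorphism, since this is so for the skyscraper sheaves which generate $\perf_S(X)$. By (K2), the sum $\sum_x\Res(\gamma_x)$ is thus the image of $\partial\gamma$ under $\mathbf{R}\Gamma(X,-)$. As $X$ is proper, this functor factors as $\perf_S(X)\to\perf(X)\to\perf(k)$. But $\partial\gamma$ maps to zero in $E_j(X)$, by (K3).
\end{proof}

\begin{proposition}[Curves]\label{prop:curve}
Let $k$ be algebraically closed, with $n$ invertible in $k$, and let $C$ be a smooth connected affine $k$-curve. Then $\alpha(p)=\alpha(q)$ in $E_j(k)$ for all $\alpha\in E_j(C)$ and all $p,q\in C(k)$.
\end{proposition}

\begin{proof}
Assume $p\neq q$. Put $m:=n^2$, and let $X$ be the smooth compactification of $C$. Multiplication by $m$ is surjective on every abelian variety \cite[\S6]{Mumford}, in particular on the Jacobian of $X$. So there are a rational function $f$ and a divisor $D$ on $X$ with
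$$\mathrm{div}(f)=p-q+mD\,.$$
Let $S$ be the union of $\{p,q\}$, $X\setminus C$ and the support of $D$. Then $f$ is a unit on the affine curve $X\setminus S\subset C$, and we can form $\gamma:=\{f\}\cdot\alpha\in E_{j+1}(X\setminus S)$.

Let $x\in S\setminus\{p,q\}$. The order of $f$ at $x$ is divisible by $m$, and every unit of $\pow$ is an $m$-th power by Hensel's lemma. So the Laurent expansion of $f$ at $x$ is $g^m$ for some $g\in\lau^\times$, and $\gamma_x=m\,\{g\}\cdot\alpha_x=0$.

The points $p$ and $q$ lie in $C$, so $\alpha_p$ and $\alpha_q$ come from $E_j(\pow)$. The orders of $f$ at these points are $1$ and $-1$ modulo $m$. By Lemma \ref{lem:res}(a), $\Res(\gamma_p)=\alpha(p)$ and $\Res(\gamma_q)=-\alpha(q)$. Lemma \ref{lem:res}(b) now reads $\alpha(p)-\alpha(q)=0$.
\end{proof}

We return to the hypotheses of item (ii). Let $H(R)$ be one of $K_j(\cA_R;\bbZ/n)$, $K_j(\cA_R)/n$ and ${}_nK_j(\cA_R)$. By \eqref{eq:uct}, $H$ is a subfunctor or a quotient of some $E_i$, so Proposition \ref{prop:curve} holds for $H$ as well. Since $k$ is separably closed, the integer $d$ of Lemma \ref{lem:sp} is $1$ or a power of $\mathrm{char}(k)$. It therefore acts invertibly on the values of $H$.

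\smallskip
\emph{Injectivity.} Let $\beta\in H(k)$ satisfy $\beta_l=0$. By (K1), $\beta_R=0$ for some finitely generated $R\subset l$. Then $d\,\beta=s(\beta_R)=0$, so $\beta=0$. This argument applies to any extension of a separably closed field. Applied to $\cA_l$ and $\Omega/l$, it shows that $H(l)\to H(\Omega)$ is injective too.

\smallskip
\emph{Surjectivity.} The field $l$ is the filtered union of the separable closures of its subfields $k(a_1,\dots,a_r)$. Each of these closures is reached from $k$ by $r$ successive extensions of separably closed fields of transcendence degree at most one. By (K1), and since $k$ and $\cA$ are arbitrary, we may assume that $\mathrm{trdeg}(l/k)\leq1$.

Let $R\subset l$ be finitely generated and $\alpha\in H(R)$. We claim that $\alpha(x)=\alpha_\Omega$ for every $x\colon R\to\Omega$. These $x$ are the $\Omega$-points of $\Spec(R\otimes\Omega)_{\mathrm{red}}$, and the inclusion $R\subset\Omega$ is one of them. By \eqref{eq:irr}, this scheme is a point or an integral curve. In the first case there is nothing to prove. In the second, every $\Omega$-point lifts to the normalization, which is a smooth connected affine $\Omega$-curve. The claim then follows from Proposition \ref{prop:curve}, applied to $\cA_\Omega$ over $\Omega$.

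Lemma \ref{lem:sp} now gives $s(\alpha)_\Omega=d\,\alpha_\Omega$. Since $H(l)\to H(\Omega)$ is injective, $s(\alpha)_l=d\,\alpha_l$. As $d$ acts invertibly, $\alpha_l$ comes from $H(k)$.

\smallskip
This proves item (ii) for $K_\ast(-;\bbZ/n)$, $K_\ast(-)/n$ and ${}_nK_\ast(-)$. Replacing $n$ by $n^\nu$, we see that $K(\cA;\bbZ/n^\nu)\to K(\cA_l;\bbZ/n^\nu)$ is an equivalence of spectra for every $\nu\geq1$. Passing to the homotopy limit gives the case of $K_\ast(-)^\wedge_n$, and applying $L_{K(1)}$ for $\nu=1$ gives the case of $K^{\mathrm{et}}_\ast(-;\bbZ/n)$. \qed

\end{document}
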